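\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sigjet}{\sigma^{\rm jet}}
\newcommand{\sigh}{\sigma_H}
\newcommand{\sigeik}{\sigma_{\rm eik}}
\newcommand{\phad}{P_{\rm had}}
\newcommand{\ptmin}{p_{T,{\rm min}}}
\newcommand{\aem}{\alpha_{em}}
\newcommand{\E}{{\rm E}}
\begin{document}

\begin{center}
{\Large \bf Minijets from correlated partons in $\gamma p$ and $\gamma\gamma$ collisions}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
I show how to obtain the minijet contribution to total photon--induced cross sections without assuming that the partons in the photon are independent. In the parton picture of multiple scattering, momentum conservation confines this contribution between two bounds that are linear in the ordinary parton densities of the photon. The bounds hold for arbitrary correlations, and contain neither the probability $\phad$ nor the transverse profile of the photon. Adding $n$--parton densities gives bounds that converge to the exact result. For the pointlike part of the photon, correlations can reduce the eikonal prediction by at most a factor $e^{-K}$, where $K$ is a relative entropy computed from one--parton densities; this factor is optimal. Finally, for power--behaved proton densities the cross section grows like $\ln^3 s$, with an explicit coefficient that does not depend on correlations or on $\ptmin$. A constant $\phad$ cannot reproduce this.
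\end{abstract}

\section*{1) Introduction}

Semi--hard parton scattering has been a candidate explanation of rising total cross sections since the 1970s \cite{chl}. Perturbative QCD, however, only supplies the {\em inclusive} minijet cross section $\sigjet$. The minijet contribution to the total cross section is the cross section $\sigh=\sigjet/\langle n_{\rm jet}\rangle$ for events with at least one hard collision. For an incident photon it is usually estimated from \cite{cl,fgh}
\begin{equation}\label{eik}
\sigeik=\phad\int d^2b\left[1-\exp\left(-\frac{\sigjet A(b)}{\phad}\right)\right],
\end{equation}
where $\phad$ is the probability to find the photon in a hadronic state and $A(b)$ is a normalized overlap function.

Drees \cite{drees} raised two objections to this procedure. First, $\phad$ and $A(b)$ are so poorly known that eq.(\ref{eik}) predicts very little. Second, the partons in the pointlike part of the photon all descend from one $\gamma q\bar q$ vertex, so the independence assumed in eq.(\ref{eik}) is not credible. He left open what should replace it.

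Later work has refined the ingredients. Schuler and Sj\"ostrand \cite{ss} eikonalize each vector meson and each $q\bar q$ state separately. The overlap has been modelled using intrinsic $k_T$ \cite{cgp} and soft gluon resummation \cite{ggps}, and eikonal models are used in event generators \cite{bfs}. All of these keep Poisson statistics within each component of the photon. The correlations have been computed for {\em double} parton scattering \cite{bs,cr,bseg}. They are sizable: Blok and Segev \cite{bseg} find that parton splitting enhances the rate by up to a factor 1.6. But $\sigh$ depends on correlations of all orders. For hadron beams it has been resummed when only two--body correlations are present \cite{ct}, or when correlations are described by $b$--independent factors \cite{rs}. Both approaches need a model of the correlations as input.

Here I leave the correlations arbitrary. In sec. 2 I bound $\sigh$ from both sides using only one--parton densities, and extend the bounds to a convergent scheme. In sec. 3 I determine the largest error that correlations can cause in eq.(\ref{eik}). Sec. 4 treats the high energy limit, and sec. 5 summarizes the results and their limitations.

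\section*{2) Minijet cross sections without eikonalizing the photon}

I use the probabilistic parton picture that underlies minijet models; see e.g. ref.\cite{ct}. A {\em configuration} $c$ of the photon is a finite or countable list of partons with species $a_i$, momentum fractions $x_i>0$ and transverse positions $\vec r_i$. The only restriction is
\begin{equation}\label{mom}
\sum_i x_i\le1 .
\end{equation}
Configurations occur with a positive weight $d\mu(c)$, which is ${\cal O}(\aem)$ and otherwise arbitrary. It contains all correlations, including those due to the $\gamma q\bar q$ vertex and the subsequent QCD cascade. The usual parton densities are defined by
\begin{equation}\label{pdf}
\int d\mu\sum_i g(a_i,x_i)=\sum_a\int_0^1dx\,f_a(x)\,g(a,x)\qquad\mbox{for all } g\ge0 .
\end{equation}

A parton that crosses the proton at impact parameter $\vec b$ undergoes on average $\chi_a(x,\vec b)\ge0$ collisions with $p_T>\ptmin$. The integral $\sigma_a(x)=\int d^2b\,\chi_a$ is the perturbative parton--proton jet cross section. The $b$ dependence is a property of the proton alone, accessible in exclusive $J/\psi$ production \cite{fsw}; it need not factorize from the $x$ dependence. For {\em fixed} $c$ and $\vec b$ I take the number of collisions to be Poisson distributed, with mean
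\begin{equation}
\Omega(c,\vec b)=\sum_i\chi_i,\qquad \chi_i=\chi_{a_i}(x_i,\vec b+\vec r_i).
\end{equation}
This is an assumption about the target, and says nothing about $\mu$. With $\phi(u)=1-e^{-u}$,
\begin{equation}\label{exact}
\sigh=\int d\mu\int d^2b\;\phi(\Omega),\qquad
\sigjet=\int d\mu\int d^2b\;\Omega=\sum_a\int dx\,f_a\sigma_a<\infty .
\end{equation}
Eq.(\ref{eik}) results if $\Omega$ is replaced by its average over configurations.

The first result is that, {\em for every $\mu$,}
\begin{equation}\label{main}
\boxed{\;\sigma_-\le\sigh\le\sigma_+\;}
\end{equation}
{\em where}
\begin{align}
\sigma_-&=\sum_a\int_0^1dx\;x f_a(x)\int d^2b\left[1-e^{-\chi_a(x,\vec b)/x}\right],\label{lower}\\
\sigma_+&=\sum_a\int_0^1dx\;f_a(x)\int d^2b\left[1-e^{-\chi_a(x,\vec b)}\right].\label{upper}
\end{align}
To prove this, write
\[
\Omega=\sum_ix_i\,\frac{\chi_i}{x_i}+\Big(1-\sum_ix_i\Big)\cdot0 .
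\]
By eq.(\ref{mom}) this is an average of the numbers $\chi_i/x_i$ and 0. The function $\phi$ is concave with $\phi(0)=0$, and hence also subadditive. Therefore, configuration by configuration,
\begin{equation}\label{key}
\sum_ix_i\,\phi(\chi_i/x_i)\;\le\;\phi(\Omega)\;\le\;\sum_i\phi(\chi_i).
\end{equation}
Each term in the outer sums refers to a single parton. On integrating over $\vec b$ we may shift $\vec b\to\vec b-\vec r_i$ term by term, which removes all positions. Integrating over $\mu$ and using eq.(\ref{pdf}) then gives (\ref{main}).

One--parton densities and eq.(\ref{mom}) allow little improvement on these bounds. For any $f_a$, the upper bound is attained if each configuration has only one active parton. For the lower bound, form configurations of $N=\lfloor1/x\rfloor$ coincident partons of the same $(a,x)$, with weight $f_a(x)dx/N$. They reproduce $f_a$ and give
\[
\sigh=\sum_a\int dx\,f_a(x)\int d^2b\;\frac{\phi(N\chi_a)}{N}.
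\]
This equals $\sigma_-$ if the $f_a$ are concentrated at integer values of $1/x$. In general the integrand exceeds that of eq.(\ref{lower}) by at most a factor $1/(Nx)$, which is smaller than both 2 and $1/(1-x)$.

A simpler lower bound follows if $\chi_a=\sigma_a(x)T(b)$, with $\int d^2b\,T=1$. Define
\begin{equation}\label{F}
F(\sigma)=\int d^2b\;\phi\big(\sigma T(b)\big),
\end{equation}
and let $\langle\cdots\rangle_{\rm jet}$ be the average over $(a,x)$ with the inclusive minijet distribution $f_a\sigma_a/\sigjet$. Then $\sigma_-/\sigjet$ is the jet average of $F(\sigma)/\sigma$, taken at $\sigma=\sigma_a(x)/x$. Since $\phi(u)/u=\int_0^1dy\,e^{-uy}$, the function $F(\sigma)/\sigma$ is convex, and Jensen's inequality gives
\begin{equation}\label{pstar}
\sigh\ge P_*\,F\!\left(\frac{\sigjet}{P_*}\right),\qquad
P_*=\frac{\sigjet}{\bar\sigma},\qquad
\bar\sigma=\left\langle\frac{\sigma_a(x)}{x}\right\rangle_{\rm jet}.
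\end{equation}
Thus eq.(\ref{eik}) becomes a rigorous lower bound if $A$ is replaced by the profile of the proton and $\phad$ by the calculable number $P_*$. Since $\sigma_-$ is linear in $f_a$, this step can also be applied to each species separately.

As an illustration take $T=e^{-\pi b^2/S}/S$, for which $F(\sigma)=S\int_0^{\sigma/S}du\,\phi(u)/u$. I choose round numbers of the size relevant for $\sqrt s=200$ GeV and $\ptmin=2$ GeV; they are not a fit. Let $S=10$ mb and $\sigma_g=\frac94\sigma_q=3\sqrt x$ mb above the threshold $x=4\cdot10^{-4}$. Pointlike quarks, $f_q\propto x^2+(1-x)^2$, then have $\bar\sigma\simeq2.0$ mb. Gluons with $xf_g\propto(1-x)^3$ have $\bar\sigma\simeq20.6$ mb. For any mixture of the two,
\begin{equation}
0.95\,\sigjet_q+0.65\,\sigjet_g\le\sigh\le\sigjet_q+\sigjet_g .
\end{equation}
By contrast, eq.(\ref{eik}) with free $\phad$ can give any value between 0 and $\sigjet$.

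The remaining gap can be closed systematically. Given $c$, draw partons independently and with replacement, choosing parton $i$ with probability $x_i$ and a ``blank'' with probability $1-\sum_i x_i$. (This way of sampling is Kingman's paintbox \cite{king}.) Let $\xi_l$ be the value of $\chi_i/x_i$ found in the $l$--th draw, with $\xi_l=0$ for a blank. Denoting the average over draws by $\E$, we have $\E\,\xi_l=\Omega$. Put $\Omega_n=(\xi_1+\dots+\xi_n)/n$ and $\Omega_0=0$, and define
\begin{align}
L_n&=\int d\mu\int d^2b\;\E\,\phi(\Omega_n),\label{Ln}\\
U_n&=\int d\mu\int d^2b\;\E\left[\phi(\Omega_{n-1})+e^{-\Omega_{n-1}}(\xi_n-\Omega_{n-1})\right].\label{Un}
\end{align}
Both integrands vanish if all draws are blank. After expanding the factors $1-\sum_i x_i$, every remaining term is a sum over at most $n$ partons. Hence $L_n$ and $U_n$ are {\em linear in the inclusive densities of at most $n$ partons}, including their relative positions. These are the densities that enter $n$--parton scattering. In particular $L_1=\sigma_-$ and $U_1=\sigjet$. {\em For every $\mu$,}
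\begin{equation}\label{hier}
L_1\le L_2\le\dots\le\sigh\le U_n,\qquad \lim_{n\to\infty}L_n=\lim_{n\to\infty}U_n=\sigh .
\end{equation}

Indeed, $\E\,\Omega_n=\Omega$, so $L_n\le\sigh$ by concavity. Next, $\Omega_{n+1}$ is the average of the $n+1$ means obtained by omitting one draw. Each of these is distributed like $\Omega_n$, so concavity also gives $L_{n+1}\ge L_n$. In eq.(\ref{Un}), averaging over the last draw replaces $\xi_n$ by $\Omega$. The bracket then is the tangent to $\phi$ at $\Omega_{n-1}$, evaluated at $\Omega$, and therefore is at least $\phi(\Omega)$. Finally, since $0\le\phi'\le1$, both $\sigh-L_n$ and $U_{n+1}-\sigh$ are at most
\[
\int d\mu\int d^2b\;\E\,|\Omega_n-\Omega| .
\]
The integrand tends to zero by the law of large numbers, and is bounded by the integrable function $2\Omega$. Dominated convergence completes the proof.

This should be compared with the standard alternating series of inclusive $n$--fold scattering cross sections \cite{rs}. If the proton densities behave like $x^{-1-J}$, the $n$--th term of that series grows like $s^{nJ}$, so any truncation eventually fails. The $L_n$ are positive and below $\sigh$ at all energies. For a pointlike state much smaller than the proton they need only the $x$ dependence of the $n$--parton densities, which in leading logarithmic accuracy follows from the jet calculus \cite{kuv}.

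The proofs used only that $\Omega$ is a sum of non--negative terms carrying weights that add up to at most 1. This has three further consequences.

(i) The proton may fluctuate as well, e.g. by having hot spots. One lets $\chi_a$ depend on the state of the proton, and averages (\ref{main}) and (\ref{hier}) over these states.

(ii) The densities may be evaluated at a running scale. Divide the $p_T$ range into bins $j$, and let $c$ contain one list of partons for each bin, each obeying eq.(\ref{mom}). The lists may be correlated in any way. One then uses the weights $w_jx_i$ instead of $x_i$, with any $w_j>0$ such that $\sum_jw_j=1$.

(iii) In $\gamma\gamma$ collisions $\Omega$ is a sum over {\em pairs} of partons, with weights $x_ix'_{i'}$. If $\chi_{aa'}(x,x',\vec b)$ is the profile of a single parton--parton collision,
\begin{equation}\label{gg}
\sigh^{\gamma\gamma}\ge\sum_{a,a'}\int dx\,dx'\;xf_a(x)\;x'f_{a'}(x')\int d^2b\left[1-e^{-\chi_{aa'}/(xx')}\right]
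\end{equation}
for arbitrary correlations in both photons. Omitting all explicit factors of $x$ and $x'$ gives the upper bound, and (\ref{hier}) carries over unchanged.

\section*{3) How wrong can eikonalization be?}

Consider any component of the photon with finite weight $P=\int d\mu$, for example the states produced at the $\gamma q\bar q$ vertex in some range of $k_T$. In this section all cross sections and densities refer to that component. If its partons carry the entire momentum, $P$ is not a free parameter, since then $P=\sum_a\int dx\,xf_a$. Its true overlap function is defined by
\[
\bar\Omega(\vec b)\equiv\frac1P\int d\mu\;\Omega=\frac{\sigjet A(\vec b)}{P}.
\]
Let $\sigeik$ be eq.(\ref{eik}) evaluated with this $P$ and this $A$, so that its only error is the neglect of fluctuations and correlations.

Let $\langle\cdots\rangle$ denote the average over $d\mu/P$ and over one draw. The variable $\zeta=\xi_1/\bar\Omega$ has mean 1 (values of $\vec b$ with $\bar\Omega=0$ can be ignored). Define
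\begin{equation}\label{Kb}
K(\vec b)=\langle\zeta\ln\zeta\rangle\ge0 ,
\end{equation}
which depends only on the one--parton density in $(a,x,\vec r)$. I will show that, {\em for arbitrary correlations,}
\begin{equation}\label{entb}
P\int d^2b\;e^{-K(\vec b)}\,\phi(\bar\Omega)\;\le\;\sigh\;\le\;P\int d^2b\;\phi(\bar\Omega)=\sigeik .
\end{equation}
The case questioned in ref.\cite{drees} is that of a pointlike state. If its size is negligible compared to that of the proton, and $\chi_a=\sigma_a(x)T(b)$, then $T$ cancels in $\zeta$ and (\ref{entb}) becomes
\begin{equation}\label{ent}
\boxed{\;e^{-K}\sigeik\le\sigh\le\sigeik,\qquad
K=\left\langle\ln\frac{P\,\sigma_a(x)}{x\,\sigjet}\right\rangle_{\rm jet}.\;}
\end{equation}
Here $K$ is the relative entropy of the minijet distribution $f_a\sigma_a/\sigjet$ with respect to the momentum distribution $xf_a/P$. It depends neither on $T$ nor on the normalization of the $\sigma_a$.

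The upper bound in (\ref{entb}) is the familiar consequence of Jensen's inequality that fluctuations reduce absorption. For the lower bound, (\ref{key}) gives $\int d\mu\,\phi(\Omega)\ge P\langle\phi(\bar\Omega\zeta)\rangle$. It therefore suffices to prove that for any $\zeta\ge0$ with $\langle\zeta\rangle=1$ and $\langle\zeta\ln\zeta\rangle=K<\infty$,
\begin{equation}\label{lemma}
G(t)\equiv\left\langle1-e^{-t\zeta}\right\rangle\ge e^{-K}\left(1-e^{-t}\right)\qquad\mbox{for all }t\ge0 .
\end{equation}

The first step is the elementary inequality
\begin{equation}\label{elem}
\left(\sqrt v\,e^{-u/2}-e^{-uv/2}\right)^2\le\omega(v)\equiv v\ln v-v+1,\qquad u,v\ge0 .
\end{equation}
For $v=0$ and $v=1$ it is an equality. For other $v$, call the bracket $d(u)$. Then $d(0)$ and $d'(0)$ have the same sign, $d(\infty)=0$, and $d'$ vanishes only at $u_0=\ln v/(v-1)$. Hence $d^2$ is largest at $u_0$. With $y=vu_0=u_0+\ln v$ one finds
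\[
d(u_0)^2=(v-1)^2e^{-y},\qquad\omega(v)=(v-1)(y-1),
\]
so we need $|y-1|\,e^y\ge|v-1|$. Now $1/u_0$ is the logarithmic mean of 1 and $v$, which lies between $\sqrt v$ and $(1+v)/2$. For $v<1$ this gives $y\le\sqrt v$, and so
\[
(1-y)e^y\ge1-y^2\ge1-v .
\]
For $v>1$ it gives $u_0\ge2/(1+v)\ge1/v$, and so
\[
y-1\ge\frac{v-1}{v+1},\qquad e^y=v\,e^{u_0}\ge v+1 .
\]
This establishes (\ref{elem}).

In the second step set $\beta=e^{-K}$, $v=\beta\zeta$ and $u=t/\beta$. Then
\begin{equation}\label{amgm}
(1-\zeta)\left(e^{-t\zeta}-\beta e^{-t/\beta}\right)
=e^{-uv}+ve^{-u}-\left(\beta e^{-u}+\frac v\beta\,e^{-uv}\right)\le\omega(\beta\zeta).
\end{equation}
Here I have bounded the last bracket from below by $2\sqrt v\,e^{-u(1+v)/2}$ and used (\ref{elem}). Now average over $\zeta$. Since $\langle1-\zeta\rangle=0$, the left side becomes $1-G-G'$. The right side becomes $\beta K+\beta\ln\beta-\beta+1=1-e^{-K}$. Thus $(e^tG)'\ge e^{t-K}$. Integrating from $G(0)=0$ gives (\ref{lemma}), and with it (\ref{entb}) and (\ref{ent}).

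Neither end of (\ref{ent}) can be improved. Let every configuration have $N$ partons with $x=1/N$. Let a fraction $l/N$ of all partons have cross section $\sigma$, and let the others be inert, so that $e^{-K}=l/N$. If each configuration contains $l$ active partons, $\sigh=PF(l\sigma)=\sigeik$. If instead each configuration is entirely active or entirely inert, $\sigh=e^{-K}PF(N\sigma)$. For a Gaussian or exponential profile $F(N\sigma)/F(l\sigma)\to1$ at large $\sigma$, so $\sigh/\sigeik\to e^{-K}$. These two ensembles have identical one--parton densities.

In the small--$x$ model of ref.\cite{drees} one has $\sigma_a\propto C_a(xs)^J$ away from threshold, with $0.2\le J\le0.5$; I use the usual colour factors $C_q=1$ and $C_g=9/4$. Then $K$ is {\em independent of energy}, and is given by Mellin moments:
\begin{equation}\label{mellin}
K=\langle\ln C_a\rangle_{\rm jet}-(1-J)\frac{M'(J)}{M(J)}-\ln M(J),\qquad
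M(J)=\frac1P\sum_aC_a\int_0^1dx\,x^Jf_a(x).
\end{equation}
For the quarks and antiquarks from the $\gamma q\bar q$ vertex $\sum_af_a/P=3[x^2+(1-x)^2]$, so that
\[
M(J)=\frac3{J+1}-\frac6{J+2}+\frac6{J+3}.
\]
This gives $K\simeq0.055$ for $J=0.5$ and $K\simeq0.195$ for $J=0.2$. No correlation whatsoever can then lower the cross section by more than 6\% and 18\%, respectively, however large the minijet rate becomes. Soft gluons leave more room. If 30\% of the momentum is transferred to gluons with $xf_g\propto(1-x)^3$, eq.(\ref{mellin}) gives $K\simeq0.68$ at $J=0.5$, i.e. at worst a factor of 2. These are worst cases over all energies and profiles; at a given energy eq.(\ref{lower}) is always at least as strong.

\section*{4) Can $\phad$ be a constant?}

Sec. 3 dealt with a component of fixed weight. However, the momentum carried by the partons in the photon keeps growing with the scale \cite{witten,ss}:
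\begin{equation}\label{kappa}
\frac{d}{d\ln Q^2}\sum_a\int_0^1dx\,xf_a(x,Q^2)=\kappa\equiv\frac{\aem}{\pi}\sum_qe_q^2
\end{equation}
in leading order. This changes the high energy behaviour of $\sigh$.

I use the running scale of remark (ii), with bins $j\le\ln(p_T^2/\ptmin^2)<j+1$, $j=0,1,\dots$. Bin $j$ has densities $f_{aj}$ and profile $\chi_{aj}=\sigma_{aj}(x)T(b)$. Only bins with $j\le Y\equiv\ln(s/\ptmin^2)$ contribute. I make three assumptions, all about one--parton quantities.

(a) $T$ is bounded, and $\ln T(b)/b\to-m<0$ for $b\to\infty$.

(b) For some $J>0$, and in fixed units, $\sigma_{aj}(x)\le x^J\exp[JY-(1+J)j+o(Y)]$ uniformly in $a,j,x$. For every fixed $x_0>0$ this holds with equality, uniformly for $x\ge x_0$ and $j\le JY/(1+J)$.

(c) For every $\epsilon>0$ there is an $x_0>0$ such that $\sum_a\int_{x_0}^1dx\,xf_{aj}\ge(\kappa-\epsilon)j$ for all large $j$.

Assumption (a) holds for the usual dipole form factor. Assumption (b) is the model of ref.\cite{drees}, $\sigma_{aj}\sim p_T^{-2}(xs/p_T^2)^J$, with room for the running coupling and for scaling violations. Assumption (c) is the leading logarithmic behaviour of the photon \cite{witten}. They imply that, {\em for arbitrary correlations,}
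\begin{equation}\label{ln3}
\boxed{\;\liminf_{s\to\infty}\frac{\sigh}{\ln^3s}\ge\frac{\pi\kappa J^3}{3(1+J)m^2}
=\frac{\aem J^3\sum_qe_q^2}{3(1+J)m^2}.\;}
\end{equation}
Moreover, {\em the limit exists and equals the right side} if the following also holds.

(d) The configurations that contain a parton in at least one of the bins $0,\dots,j$ have finite weight, at most $\kappa j+o(j)$. For every $m'<m$, the one--parton moment of $x^Je^{m'|\vec r|}$ in bin $j$ is finite and at most $e^{o(j)}$.

The first part of (d) holds in the decomposition of ref.\cite{ss}, where a photon that has split stays resolved at all higher scales. The second part says that its transverse tail is no longer than that of the proton.

For the proof note first that (a) gives
\begin{equation}\label{Fas}
F(\sigma)=\frac{\pi}{m^2}\ln^2\sigma\,\big(1+o(1)\big),\qquad\sigma\to\infty .
\end{equation}
This is because, apart from a fixed disc, $\phi(\sigma T)\to1$ for $b<(1-\epsilon)\ln\sigma/m$, while the integral of $\sigma T$ over $b>(1+\epsilon)\ln\sigma/m$ tends to zero.

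Fix a small $\epsilon>0$, and choose $x_0$ and $j_0\ge1$ such that (c) holds for $j\ge j_0$. Let ${\cal C}_j$ be the set of configurations with a parton at $x\ge x_0$ in bin $j$. No configuration carries more than unit momentum, so (c) forces
\[
\mu({\cal C}_j)\ge(\kappa-\epsilon)j .
\]
Let $j_1=\lfloor(J-2\epsilon)Y/(1+J)\rfloor$, and define the decreasing sequence
\[
F_j=F\big(e^{(J-\epsilon)Y-(1+J)j}\big)\quad(j_0\le j\le j_1),\qquad F_{j_1+1}=0 .
\]
For large $Y$, (b) shows that every $c\in{\cal C}_j$ has $\int d^2b\,\phi(\Omega)\ge F_j$, since a single parton already gives this much. Applying this to the smallest $j$ for which $c\in{\cal C}_j$, we get
\[
\int d^2b\;\phi(\Omega)\ge\sum_{j=j_0}^{j_1}(F_j-F_{j+1})\,{\bf 1}_{{\cal C}_j}(c).
\]
Integration over $\mu$, summation by parts and eq.(\ref{Fas}) yield
\[
\sigh\ge(\kappa-\epsilon)\sum_{j=j_0}^{j_1}F_j
=(\kappa-\epsilon)\,\frac{\pi}{m^2}\,\frac{(J-\epsilon)^3-\epsilon^3}{3(1+J)}\,Y^3\,\big(1+o(1)\big).
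\]
Letting $\epsilon\to0$ proves (\ref{ln3}).

For the opposite inequality let $\Omega^{(j)}$ be the contribution of bin $j$ to $\Omega$. By (a), $T(|\vec b+\vec r|)\le{\rm const}\cdot e^{-m'b+m'|\vec r|}$. Together with (b) and (d) this gives, for large $Y$,
\[
\int d\mu\;\Omega^{(j)}\le e^{(1+J)(j_b-j)},\qquad j_b\equiv\frac{(J+\epsilon)Y-m'b}{1+J}.
\]
If $c$ has a parton in some bin $j\le j_b$, bound $\phi(\Omega)$ by 1. Otherwise bound it by $\sum_{j>j_b}\Omega^{(j)}$. Using (d) and summing the geometric series, $\int d\mu\,\phi(\Omega)$ is at most $(\kappa+\epsilon)j_b+{\rm const}$ if $j_b\ge0$, and at most ${\rm const}\cdot e^{(1+J)j_b}$ if $j_b<0$. Integration over $\vec b$ gives
\[
\sigh\le(\kappa+\epsilon)\,\frac{\pi(J+\epsilon)^3}{3(1+J)m'^2}\,Y^3+{\cal O}(Y^2).
\]
Letting $\epsilon\to0$ and $m'\to m$ completes the proof.

Now take eq.(\ref{eik}) with constant $\phad$ and any fixed, exponentially decreasing $A(b)$. It grows at most like $\ln^2s$, even if a soft term that rises like a power of $s$ is added to $\sigjet$. It must therefore eventually fall below (\ref{ln3}), and so contradicts the parton densities used as its own input.

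The power $\ln^3s$ is not new. It appears in Gribov's black disc limit \cite{gribov,glm} and in the dipole model \cite{rs2}, where it also comes from the growing weight of $q\bar q$ states. What the argument above adds is that in the minijet model this growth is forced by the inclusive densities alone, and that its coefficient does not depend on correlations.

\section*{5) Summary and conclusions}

The step from inclusive minijet rates to their contribution to the total cross section does not require independent partons in the photon. The bounds (\ref{main}) need no information about the photon beyond its usual parton densities, and (\ref{hier}) extends them to a convergent scheme. Both apply to $\gamma\gamma$ collisions as well. The doubts raised in ref.\cite{drees} now have a quantitative answer. Correlations from the common $\gamma q\bar q$ vertex reduce the eikonal result for a pointlike state by at most the factor $e^{-K}$, which is close to 1 for hard quark distributions. Treating $\phad$ as a constant, on the other hand, leads to an error that grows without bound.

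These statements are exact within the parton picture (\ref{exact}). Like other minijet calculations, this picture neglects interference between different partons, and I have not derived it from QCD. Sec. 4 in addition extrapolates the power behaviour (b) to arbitrarily high energy. The soft and direct contributions to the total cross section have not been computed, and at finite energy $\sigh$ still depends on $\ptmin$, as it must by definition. The dependence on $\phad$, on the transverse shape of the photon and on its multi--parton correlations, however, is confined to a calculable interval.

\begin{thebibliography}{99}

\bibitem{chl}
D. Cline, F. Halzen and J. Luthe, Phys. Rev. Lett. {\bf 31}, 491 (1973).

\bibitem{cl}
J.C. Collins and G.A. Ladinsky, Phys. Rev. {\bf D43}, 2847 (1991).

\bibitem{fgh}
R.S. Fletcher, T.K. Gaisser and F. Halzen, Phys. Rev. {\bf D45}, 377 (1992).

\bibitem{drees}
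M. Drees, {\it Minijets in $\gamma p$ and $\gamma\gamma$ collisions}, hep-ph/9406414.

\bibitem{ss}
G.A. Schuler and T. Sj\"ostrand, Nucl. Phys. {\bf B407}, 539 (1993); hep-ph/9503384.

\bibitem{cgp}
A. Corsetti, R.M. Godbole and G. Pancheri, hep-ph/9807236.

\bibitem{ggps}
R.M. Godbole, A. Grau, G. Pancheri and Y.N. Srivastava, arXiv:0812.1065.

\bibitem{bfs}
J.M. Butterworth, J.R. Forshaw and M.H. Seymour, Z. Phys. {\bf C72}, 637 (1996).

\bibitem{bs}
B. Blok and M. Strikman, Eur. Phys. J. {\bf C74}, 3214 (2014).

\bibitem{cr}
F.A. Ceccopieri and M. Rinaldi, Phys. Rev. {\bf D105}, L011501 (2022).

\bibitem{bseg}
B. Blok and R. Segev, arXiv:2608.04259.

\bibitem{ct}
G. Calucci and D. Treleani, hep-ph/9707389.

\bibitem{rs}
T.C. Rogers and M. Strikman, arXiv:0908.0251.

\bibitem{fsw}
L. Frankfurt, M. Strikman and C. Weiss, Phys. Rev. {\bf D83}, 054012 (2011).

\bibitem{king}
J.F.C. Kingman, J. London Math. Soc. (2) {\bf 18}, 374 (1978).

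\bibitem{kuv}
K. Konishi, A. Ukawa and G. Veneziano, Nucl. Phys. {\bf B157}, 45 (1979).

\bibitem{witten}
E. Witten, Nucl. Phys. {\bf B120}, 189 (1977).

\bibitem{gribov}
V.N. Gribov, Sov. Phys. JETP {\bf 30}, 709 (1970).

\bibitem{glm}
E. Gotsman, E. Levin and U. Maor, hep-ph/9708275.

\bibitem{rs2}
T.C. Rogers and M. Strikman, hep-ph/0512311.

\end{thebibliography}
\end{document}
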